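\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{coroA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cconj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\hH}{\mathcal H}\newcommand{\Pj}{\mathcal P}\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\F}{\mathbb F}
\newcommand{\N}{{\bf N}}\newcommand{\C}{{\bf C}}\newcommand{\ZZ}{{\bf Z}}
\newcommand{\bG}{\mathbf G}\newcommand{\bL}{\mathbf L}\newcommand{\bT}{\mathbf T}
\newcommand{\Irr}{{\rm Irr}}\newcommand{\IBr}{{\rm IBr}}\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}\newcommand{\End}{{\rm End}}\newcommand{\Hom}{{\rm Hom}}
\newcommand{\br}{{\rm br}}\newcommand{\sg}{\langle\sigma\rangle}\newcommand{\tG}{\widetilde G}
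\begin{document}
\title{\bf Fixed points, isolated blocks and the reduction of the Navarro Alperin weight conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng, Fu and Zhou reduced the Navarro Alperin weight conjecture and its blockwise version to inductive conditions on simple groups. At the prime $2$ we replace the blockwise inductive condition by a count of fixed points of Galois automorphisms. Navarro's numerical conjecture is therefore equivalent, at this prime, to the version with group automorphisms and block isomorphisms of $\hH$-triples. At every prime we reduce the condition for groups of Lie type to isolated blocks (quasi-isolated blocks in type $D$ at odd primes).
\end{abstract}

\section{Introduction}

Alperin's weight conjecture \cite{Alp} counts the simple modules of a block in local terms. Fix a prime $p$. A \textbf{weight} of a finite group $G$ consists of a $p$-subgroup $Q$ and a defect zero character $\delta$ of $\N_G(Q)/Q$. For a block $B$ of $G$, let $X(B)=\IBr(B)$ and let $Y(B)$ be the set of conjugacy classes of weights belonging to $B$. The conjecture states that $|X(B)|=|Y(B)|$. Navarro--Tiep \cite{NT} and Sp\"ath \cite{Sp} reduced its block-free and blockwise forms to simple groups, and a recent preprint of OpenAI \cite{Op} proves the equality.

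Navarro \cite{Na} proposed that the count should also respect the group $\hH$ of $p$-adic Galois automorphisms; see also \cite{Tu,HY}.

\begin{cconj}[N]
If $\tau\in\hH$ fixes the block $B$, then $|X(B)^\tau|=|Y(B)^\tau|$.
\end{cconj}

The \textbf{Navarro Alperin weight (NAW) conjecture} of Feng, Fu and Zhou \cite{FFZ1} asks for an $\hH\times\Aut(G)$-equivariant bijection $\Omega$ from $\IBr(G)$ to the classes of weights. Its blockwise form (BNAW) requires $\Omega$ to preserve blocks. The \textbf{inductive BNAW conjecture} \cite[Conjecture 1.3]{FFZ2} requires in addition, for $G\unlhd A$ and $(Q,\delta)\in\Omega(\theta)$, a block isomorphism of $\hH$-triples
\begin{equation}\label{triple}
(A_{\theta^\hH},G,\theta)_\hH\geqslant_b(\N_A(Q)_{\delta^\hH},\N_G(Q),\delta)_\hH .
\end{equation}
The main theorem of \cite{FFZ1} deduces the NAW conjecture from an inductive condition on simple groups. Its refinement \cite[Theorem 1.4]{FFZ2} deduces the inductive BNAW conjecture for $G$ from the same conjecture for the universal $p'$-covering groups of the simple groups involved in $G$. These hypotheses concern the joint action of Galois and group automorphisms and the associated cohomology classes. Our first result shows that for $p=2$ it is enough to count.

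\begin{thmA}\label{A}
Let $p=2$ and let $G$ be a finite group. Suppose that {\rm (N)} holds for every finite group having a quasi-simple normal subgroup $S$ with solvable factor group and with $S/\ZZ(S)$ involved in $G$. Then the inductive BNAW conjecture, and in particular the NAW conjecture, holds for $G$.
\end{thmA}

The hypothesis is a special case of the conjecture that one wants to prove, so this reduction loses nothing.

\begin{coroA}\label{B}
At the prime $2$, if one of {\rm (N)}, the BNAW conjecture and the inductive BNAW conjecture holds for all finite groups, then so do the other two.
\end{coroA}

Our second result holds at every prime. Let $\bG$ be a simple simply connected algebraic group in characteristic different from $p$, with a Frobenius endomorphism $F$, such that $\bG^F$ is quasi-simple. A block of $\bG^F/\ZZ(\bG^F)_p$ lies in a series $\cE_p(\bG^F,s)$, where $s$ is a semisimple $p'$-element of the dual group $\bG^*$. We call the block \textbf{reducible} if $s$ is not isolated. If $p$ is odd and $\bG$ has type $D$, we require instead that $s$ is not quasi-isolated.

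\begin{thmA}\label{C}
Let $p$ be any prime and $G$ a finite group. Suppose that, for every non-abelian simple group involved in $G$, the inductive BNAW conjecture holds for those blocks of its universal $p'$-covering group which are not reducible. Then it holds for $G$.
\end{thmA}

The closest earlier results are Ruhstorfer's equivariant Jordan decomposition \cite{Ru} and the reduction of the inductive blockwise Alperin weight condition to quasi-isolated blocks by Feng, Li and Zhang \cite{FLZ}. Theorem \ref{C} includes Galois automorphisms, and it makes no assumption on stabilizers or extendibility of Brauer characters.

We do not prove (N), so the NAW conjecture is not obtained unconditionally. Nor do we prove Theorem \ref{A} for odd primes: our argument uses the classification of the finite simple groups, and it needs the odd parts of their outer automorphism groups to be small. The theorem of \cite{Op}, which is the case $\tau=1$ of (N), is not used.

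Section \ref{s2} fixes notation, and Section \ref{s3} restates \eqref{triple} without the group $A$. In Section \ref{s4} we transport this condition along Morita equivalences, and in Section \ref{s5} we prove Theorem \ref{C}. Section \ref{s6} derives fixed point counts for non-cyclic groups from (N), and Section \ref{s7} turns them into criteria for \eqref{triple}. We treat the isolated $2$-blocks in Section \ref{s8} and prove Theorem \ref{A} in Section \ref{s9}.

\section{Preliminaries}\label{s2}

Modules are finite-dimensional right modules. Let $k=\overline{\F}_p$ and let $\sigma$ be its Frobenius automorphism. The group $\hH$ acts on modular representations through powers of $\sigma$. Since only finitely many matrices occur in \eqref{triple}, we may use $k$ and the infinite cyclic group $\sg$ in place of a large finite field and $\hH$.

The group $\Gamma(G)=\Aut(G)\times\sg$ acts on $kG$ by ring automorphisms. We call its elements \textbf{operators}; the \textbf{degree} of $(\phi,\sigma^j)$ is $j$. A block $B$ is the algebra $kGe_B$. We regard a weight character $\delta$ as a simple $k\N_G(Q)$-module. The weight belongs to $B$ if and only if $\br_Q(e_B)$ acts on it as the identity. We use the notation $X(e)$, $Y(e)$ for any central idempotent $e$. Brauer quotients are written $M(Q)$.

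A group $\Lambda$ of linear Brauer characters of $G$ acts on $kG$ by rescaling the group elements. Products of such automorphisms with operators will be called \textbf{twisted operators}. If $Z\leqslant k^\times$ is a finite group containing the values of $\Lambda$, they normalize $ZG\cong Z\times G$. The surjection $k[Z\times G]\to kG$ identifies blocks, Brauer characters and weights of $G$ with those of $Z\times G$ over the inclusion character of $Z$. Thus twisted operators of $G$ are operators of $Z\times G$, of the same degree.

Let $G\unlhd A$, and suppose that $\theta\in X(B)$ and the class $\xi\in Y(B)$ of $(Q,\delta)$ have the same stabilizer in $A\times\sg$. By \cite[Section 2]{FFZ2}, relation \eqref{triple} means that there are projective representations $\Pj$ of $A_\theta$ and $\Pj'$ of $\N_A(Q)_\delta$, associated with $\theta$ and $\delta$, with the following properties.
\begin{itemize}
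\item[(T1)] Their factor sets agree, and so do their scalars on $\C_A(G)$.
\item[(T2)] For $x\in A_\theta$ and $c\in(kGx)^G$, the matrices $\Pj(c)$ and $\Pj'(\br_Q(c))$ are given by the same scalar.
\item[(T3)] For $a\in(\N_A(Q)\times\sg)_\delta$, the functions defined by $\Pj^a\sim\mu_a\Pj$ and $\Pj'^a\sim\mu'_a\Pj'$ agree.
\end{itemize}
In \cite{FFZ2} class sums are truncated to $\N_A(Q)$ rather than to $\C_A(Q)$. This gives the same condition (T2), because $\Pj'$ is constant on cosets of $Q$.

\begin{thm}[{\cite[Theorems 1.4 and 1.6]{FFZ2}}]\label{FFZ}
The inductive BNAW conjecture holds for $G$ if it holds for the universal $p'$-covering group of every non-abelian simple group involved in $G$. It holds for the universal $p'$-covering groups of the simple groups of Lie type in characteristic $p$.
\end{thm}

We use \cite{NaTs} for block theory, \cite{CE} for finite reductive groups, and \cite[Theorems 2.5.1, 2.5.12, Table 6.1.3]{GLS} for their automorphisms and Schur multipliers.

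\section{Modular $\hH$-triples}\label{s3}

Let $B$ be a block of $G$ and $\Gamma=\Gamma(G)$. To $\xi\in X(B)\sqcup Y(B)$ we attach a $kG$-module $M_\xi=\bigoplus_Q M_Q$, graded by $p$-subgroups so that $M_Qg=M_{Q^g}$. For a Brauer character it is the simple module, placed at $Q=1$. For the class of $(Q,\delta)$ it is the module induced from $\delta$, graded by the conjugates of $Q$.

Let $E_\xi$ be the group of pairs $(\gamma,f)$, where $\gamma\in\Gamma$ and $f$ is an additive bijection of $M_\xi$ with $f(M_Q)=M_{Q^\gamma}$ and $f(mx)=f(m)x^\gamma$ for $x\in kG$. By Schur's lemma, $E_\xi$ is an extension of $\Gamma_\xi$ by $k^\times$. Set
\[
\cC_B=\{(\phi,u)\in\Aut(G)\times B^\times\mid gu=ug^\phi\text{ for all }g\in G\}.
\]
For $(\phi,u)\in\cC_B$, the element $u\phi^{-1}$ of $k[G\rtimes\Aut(G)]$ centralizes $G$. The element $\br_Q(u\phi^{-1})\phi$ of $kG$ maps $M_Q$ to $M_{Q^\phi}$. Since $\br_Q$ is multiplicative and $\br_Q(e_B)$ is the identity on $M_Q$, these maps define a homomorphism
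\[\epsilon_\xi:\cC_B\to E_\xi.\]
If $M_Q\ne0$, then $\br_Q(u\phi^{-1})\neq0$, so $\phi$ agrees on $Q$ with conjugation by an element of $G$.

\begin{defi}
The block $B$ is \textbf{good} if there is a $\Gamma_B$-equivariant bijection $\Omega:X(B)\to Y(B)$ and, for each $\theta$, an isomorphism of extensions $\iota:E_\theta\to E_{\Omega(\theta)}$ carrying $\epsilon_\theta$ to $\epsilon_{\Omega(\theta)}$.
\end{defi}

\begin{lem}\label{good}
If $B$ is good, then it satisfies the inductive BNAW conjecture for every $A\unrhd G$. If it satisfies the conjecture for one $A$ inducing all of $\Aut(G)$, then it is good.
\end{lem}
\begin{proof}
Let $\xi=\Omega(\theta)$ be the class of $(Q,\delta)$, and write $\bar x$ for the automorphism induced by $x\in A$. A projective representation $\Pj$ associated with $\theta$ amounts to a choice of elements $(\bar x,\Pj(x))\in E_\theta$, for $x\in A_\theta$, compatible with the elements $\epsilon_\theta(\bar g,ge_B)$ for $g\in G$. After induction to $A_\theta$, the same holds for $\Pj'$ and $E_\xi$. Condition (T1) says that
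\[
\iota(\bar x,\zeta\Pj(x))=(\bar x,\zeta\Pj'(x))\qquad(\zeta\in k^\times)
\]
is a well-defined isomorphism between the parts of $E_\theta$ and $E_\xi$ over the image of $A_\theta$.

Let $x\in\N_A(Q)_\delta$ and $c=ux^{-1}\in(kGx^{-1})^G$. Some power of $c$ lies in $\ZZ(kG)$, where the two scalars in (T2) both give the central character of $B$. So both vanish at $c$ unless $ue_B$ is a unit of $B$. If it is a unit, the two scalars are the factors by which $\epsilon_\theta(\bar x,ue_B)$ and $\epsilon_\xi(\bar x,ue_B)$ differ from $(\bar x,\Pj(x))$ and $(\bar x,\Pj'(x))$. Hence (T2) says that $\iota$ respects $\epsilon$. Finally, (T3) says that $\iota$ intertwines conjugation by lifts of $a$ to $E_\theta$ and $E_\xi$.

If $B$ is good, we choose any $\Pj$ and define $\Pj'$ by means of $\iota$. Conversely, if $A$ induces $\Aut(G)$, then $(\Pj,\Pj')$ defines $\iota$ in degree zero. Take $a$ of least positive degree. Each of $E_\theta$ and $E_\xi$ is the semidirect product of its degree zero part with the infinite cyclic group generated by a lift of $a$. So $\iota$ extends.
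\end{proof}

By transporting bijections along orbits of blocks, we see that the inductive BNAW conjecture holds for $G$ if and only if all its blocks are good.

\section{Morita equivalences}\label{s4}

The local constructions in this section follow ideas of Dade and Puig; see \cite{Pu,Bi}. We need them to be functorial for semilinear maps.

Let $R$ be a $p$-group. A $kR$-module $W$ is an endopermutation module if $\End_k(W)$ is a permutation module. Up to isomorphism it has at most one indecomposable summand with vertex $R$, its \emph{cap}. Let $D^\Omega(R)$ be the subgroup of the Dade group generated by relative syzygies. We call $W$ \textbf{admissible} if it is an endopermutation module whose cap, if there is one, has class in $D^\Omega(R)$.

A homomorphism of permutation modules splits if it is surjective on all Brauer quotients, or injective on all of them (see \cite{Bouc}). By removing extreme terms one at a time, we obtain the following.
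\begin{itemize}
\item[$(*)$] If all Brauer quotients of a bounded complex of permutation modules for $R$ have homology only in degree $0$, then the complex is homotopy equivalent to a permutation module.
\end{itemize}

For $Q\leqslant R$, let $\omega_Q$ be the characteristic function of the set of subgroups conjugate into $Q$. Each integer-valued function $f$ on conjugacy classes of subgroups is uniquely of the form $\sum a_Q\omega_Q$, summed over classes. For $Q<R$ let $C_Q$ be the complex $\F_p[Q\backslash R]\to\F_p$ in degrees $1,0$, and let $C_R$ be $\F_p$ in degree $1$. Put $C_f=\bigotimes C_Q^{\otimes a_Q}$, using duals for negative exponents. The homology of $C_f(Q)$ is non-zero and concentrated in degree $f(Q)$.

By \cite[Theorem 1.2]{BY}, the map sending $f$ to the class of the homology of $C_f$ has image $D^\Omega(R)$, and its kernel is the lattice of Borel--Smith functions. The dimension functions of the irreducible real representations of $R$, taken up to Galois conjugacy, form a basis of this lattice \cite[III.5]{tD}. So it is a permutation lattice for $\Aut(R)$.

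\begin{lem}\label{adm}
Let $C$ be a bounded complex of permutation $kR$-modules such that each $C(Q)$ has homology in at most one degree. Then the homology $W$ of $C$ is admissible.
\end{lem}
\begin{proof}
Apply $(*)$ to $C\otimes C^*$. It shows that $\End_k(W)$ is a permutation module and that $\End_k(W)(Q)=\End_k(H_*(C(Q)))$. If $W$ has a cap, then no $C(Q)$ is acyclic, and the degrees define a function $f$. Applying $(*)$ to $C\otimes C_f^*$ shows that $W$ has the same cap as $H_*(C_f)\otimes k$.
\end{proof}

\begin{lem}\label{slash}
To each admissible $kR$-module $W$ one can attach a $k$-space $W[R]$, functorially for group isomorphisms $R\to R_1$ together with compatible $\sigma^j$-semilinear bijections $W\to W_1$, so that:
\begin{enumerate}
\item the elements of $R$ act trivially on $W[R]$, and $W[1]=W$;
\item $\End_k(W)(R)=\End_k(W[R])$, and $h\in\Aut_{kR}(W)$ induces $\br_R(h)$.
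\end{enumerate}
\end{lem}
\begin{proof}
If $W$ has no cap, put $W[R]=0$. Fix one pair $(R_0,V)$ in each isomorphism class of $p$-groups equipped with an admissible cap, and let $E=\Aut(R_0)_V$. The first cohomology of a finite group with coefficients in a permutation lattice vanishes. So $V$ is the cap of $H_*(C_f)\otimes k$ for some $E$-invariant $f$. The complex $C_f$ is then $E$-stable.

By $(*)$, the endomorphisms of $C_f$ up to homotopy are the endomorphisms of its homology, and $\End_{\F_p}(H_*(C_f))(R_0)$ is a full matrix algebra over $\F_p$. Hence $C_f$ has a summand $C_0$ whose homology $V_0$ is an $\F_p$-form of $V$, and $H_*(C_0(R_0))$ is a line. For $\phi\in E$ there is an $\F_p$-linear bijection $v$ of $V_0$ compatible with $\phi$. It lifts to $C_0$ uniquely up to homotopy, and so acts on this line. Call $v$ \emph{normalized} if it acts as $1$. Normalized maps exist for each $\phi$, are closed under composition, and include the actions of the elements of $R_0$. For $\phi=1$ they are the units with trivial image in $\End_{\F_p}(V_0)(R_0)=\F_p$.

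Now choose an isomorphism $R_0\to R$ under which $W$ has cap $V$, and put $W[R]=\Hom_{\F_p}(V_0,W)(R_0)$. Normalized maps identify the spaces obtained from different choices, uniquely and transitively. Semilinear bijections act by composition. Both properties follow.
\end{proof}

We regard a $(kG,kG')$-bimodule as a $G\times G'$-module by $h(g,g')=g^{-1}hg'$.

\begin{thm}\label{morita}
Let $B$ and $B'$ be blocks of $G$ and $G'$, and let $H$ be a $(B,B')$-bimodule inducing a Morita equivalence. Suppose that
\begin{enumerate}
\item $H$ is admissible on every $p$-subgroup of $G\times G'$;
\item for each $\gamma\in\Gamma(G)_B$ there is $\gamma'\in\Gamma(G')$ of the same degree such that $(\gamma,\gamma')$ fixes the isomorphism class of $H$.
\end{enumerate}
If $B'$ is good, then so is $B$.
\end{thm}
\begin{proof}
\emph{Step 1. Local equivalences.} For an isomorphism $\psi:Q\to Q'$ between $p$-subgroups of $G$ and $G'$, let $\Delta_\psi$ be its graph and $H_\psi=H[\Delta_\psi]$. The algebra $S=\End_k(H)$ is a summand of a permutation module on whose basis both $G$ and $G'$ act freely. The Brauer maps give an algebra isomorphism
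\[
(S^{G'})(Q)\cong\prod_\psi S(\Delta_\psi)^{\C_{G'}(Q^\psi)},
\]
where $\psi$ runs over the $G'$-classes of embeddings of $Q$ in $G'$. Indeed, bijectivity can be checked on such a permutation module. There each $Q$-stable $G'$-orbit has $\Delta_\psi$-fixed points for exactly one class of $\psi$, and these form one $\C_{G'}(Q^\psi)$-orbit.

Since $S^{G'}$ is the image of $B$, we obtain orthogonal central idempotents $f_\psi$ of $k\C_G(Q)$ with sum $\br_Q(e_B)$, such that $k\C_G(Q)f_\psi$ is the algebra of $\C_{G'}(Q')$-endomorphisms of $H_\psi$. Symmetrically we obtain $f'_\psi$. The module $H_\psi$ is projective on both sides, because $S(\Delta_\psi)$ is. A faithful projective module over a symmetric algebra is a generator. So $H_\psi$ induces a Morita equivalence between $k\C_G(Q)f_\psi$ and $k\C_{G'}(Q')f'_\psi$.

If $H_\psi\ne0$, the projections $N$ and $N'$ of $\N_{G\times G'}(\Delta_\psi)$ are the stabilizers of $(Q,f_\psi)$ and $(Q',f'_\psi)$. This normalizer acts on $H_\psi$. By \cite[Theorem 3.4]{Ma}, the functor $-\otimes_{k\C_G(Q)}H_\psi$ is an equivalence from $kNf_\psi$-modules to $kN'f'_\psi$-modules. As $\Delta_\psi$ acts trivially, it restricts to an equivalence between the modules for $N/Q$ and for $N'/Q'$. It therefore matches their simple projective modules. By the Clifford correspondence we obtain a bijection $\xi\mapsto\xi'$ from $Y(B)$ to $Y(B')$, with
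\begin{equation}\label{tensor}
M_{\xi'}=\Bigl(\bigoplus_{\psi:Q\to Q'}M_Q\otimes_kH_\psi\Bigr)_G .
\end{equation}
Here $M_\xi=\bigoplus M_Q$, the subscript denotes coinvariants, and the grading is by $Q'$. The same formula gives the Morita bijection $X(B)\to X(B')$.

\emph{Step 2. Operators.} Consider triples $(\gamma,\gamma',h)$, where $h$ is a $(\gamma,\gamma')$-semilinear bijection of $H$. By Lemma \ref{slash}, $h$ acts on $\bigoplus H_\psi$. Hence \eqref{tensor} intertwines $\gamma$ with $\gamma'$, and $(\gamma,f)\in E_\xi$ gives $(\gamma',f\otimes h)\in E_{\xi'}$.

For $(\phi,u)\in\cC_B$, left multiplication $l$ by $u^{-1}$ gives a triple $(\phi,1,l)$. For $(\phi',u')\in\cC_{B'}$, right multiplication $r$ by $u'$ gives a triple $(1,\phi',r)$. For every $\xi\in X(B)\sqcup Y(B)$ we have, as maps of $M_{\xi'}$,
\begin{equation}\label{eps}
\epsilon_\xi(\phi,u)\otimes l=1,\qquad 1\otimes r=\epsilon_{\xi'}(\phi',u').
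\end{equation}
This is clear for group elements. To check it on the summand indexed by $\psi$, we may therefore assume that $\phi$ centralizes $Q$ and $\phi'$ centralizes $Q'$. Then $l$ and $r$ act on $H_\psi$ as $\br_Q(u)^{-1}$ and $\br_{Q'}(u')$, by Lemma \ref{slash}(2), and \eqref{eps} follows.

\emph{Step 3. Conclusion.} Pull back the bijection for $B'$ to $B$. It is $\Gamma(G)_B$-equivariant by hypothesis (2). Let $\theta$ correspond to $\xi$, and let $\iota':E_{\theta'}\to E_{\xi'}$ be the given isomorphism. For $(\gamma,f)\in E_\theta$, choose a triple $(\gamma,\gamma',h)$ and define $\iota(\gamma,f)=(\gamma,f^*)$ by
\[
\iota'(\gamma',f\otimes h)=(\gamma',f^*\otimes h).
\]
Since $\End_B(H)$ is the image of $B'$, two choices of triple differ by some $(1,\phi',r)$ as above. So $f^*$ is independent of the choice, by the second equation in \eqref{eps}. Thus $\iota$ is an isomorphism of extensions. It respects $\epsilon$ by the first equation.
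\end{proof}

\section{The reduction to isolated blocks}\label{s5}

\begin{prop}\label{jordan}
Let $B$ be a reducible block of $S=\bG^F/\ZZ(\bG^F)_p$. Suppose that the inductive BNAW conjecture holds for the universal $p'$-covering groups of the non-abelian simple groups involved in $S$, other than $S/\ZZ(S)$. Then $B$ is good.
\end{prop}
\begin{proof}
Let $G=\bG^F$ and $Z=\ZZ(G)_p$. Let $\bL^*$ be the smallest Levi subgroup containing $\C^\circ_{\bG^*}(s)$. If $p$ is odd and the type is $D$, use $\C_{\bG^*}(s)$ instead. Let $\bL<\bG$ be dual to $\bL^*$. Let $e$ be the idempotent of $\cE_p(\bL^F,s)$ and $N=\N_G(\bL,e)$. Then $N/\bL^F$ is a cyclic $p'$-group; see \cite{Bo}. Let $\mathbf Y$ be the Deligne--Lusztig variety of a parabolic subgroup with Levi complement $\bL$, and let $H=H_c^{\dim\mathbf Y}(\mathbf Y,k)e$. We use the following results of Bonnaf\'e, Dat and Rouquier.
\begin{enumerate}
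\item $H$ extends to a $G\times N$-module inducing a Morita equivalence between $kNe$ and the sum of the blocks in $\cE_p(G,s)$ \cite[Theorem 7.5]{BDR}.
\item $H$ does not depend on the parabolic subgroup \cite[Theorem 7.2]{BDR}.
\item $H$ is the cohomology of a bounded complex $C={\rm G}\Gamma_c(\mathbf Y,k)e$ of $p$-permutation modules with vertices in $\Delta\bL^F$. For every $p$-subgroup $Q\leqslant\bL^F$, the complex $C(\Delta Q)$ has cohomology in at most one degree $d_Q$. See \cite[Proposition 3.5, Corollary 3.8, Proposition 4.11, Theorem 4.14]{BDR} and \cite[Th\'eor\`eme 11.7]{BR}.
\end{enumerate}
The group $\Delta Z$ acts trivially on $\mathbf Y$, and hence on $C$. So $\bar H=e_B(H\otimes_{kZ}k)$ induces a Morita equivalence between $B$ and a block $B'$ of $N/Z$.

Let $R$ be a $p$-subgroup of $S\times N/Z$. Its preimage $\hat R$ lies in $G\times\bL^F$; let $Q$ be the second projection of $\hat R$. The group $Z\times1$ acts freely on $\hat R$-stable bases of the terms of $C$. Therefore
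\[
(C\otimes_{kZ}k)(R)=\bigoplus_{R_1}C(R_1)\otimes_{kZ}k,
\]
where $R_1$ runs over the complements of $Z\times1$ in $\hat R$ containing $\Delta Z$. Each $R_1$ has second projection $Q$, so $C(R_1)=0$ unless $R_1$ is conjugate to $\Delta Q$. A bounded complex of free $kZ$-modules with a single cohomology group splits. So the right side has cohomology only in degree $d_Q$. By Lemma \ref{adm}, $\bar H$ is admissible on $R$.

Let $\gamma\in\Gamma(S)_B$. Its first component is induced by a bijective endomorphism of $\bG$ commuting with $F$. The series $\cE_p(G,s)$ determines $(\bL,e)$ up to $G$-conjugacy. After multiplying $\gamma$ by an inner automorphism, which is harmless in hypothesis (2) of Theorem \ref{morita}, we may assume that it fixes this pair. The cohomology of $\mathbf Y$ is defined over $\F_p$, so by independence of the parabolic subgroup, $(\gamma,\gamma)$ fixes the restriction of $\bar H$ to $S\times\bL^F/Z$. The $(\gamma,\gamma)$-conjugate of $\bar H$ is therefore a summand of
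\[
{\rm Ind}\,{\rm Res}\,\bar H=\bigoplus_{\lambda\in\IBr(N/\bL^F)}\bar H\otimes\lambda .
\]
Being indecomposable, it is one of the modules $\bar H\otimes\lambda$. Thus hypothesis (2) holds with a twisted operator $\gamma'$.

As in Section \ref{s2}, regard $B'$ as a block of $Z'\times N/Z$, with $Z'$ a cyclic $p'$-group. This group does not involve $S/\ZZ(S)$, so $B'$ is good by Theorem \ref{FFZ}. Now apply Theorem \ref{morita}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Use Proposition \ref{jordan} and induction on the order of the simple groups involved in $G$. All blocks of their universal $p'$-covering groups are then good, and Theorem \ref{FFZ} applies.
\end{proof}

\section{Counting fixed points}\label{s6}

In Sections \ref{s6}--\ref{s8}, all groups whose blocks we study belong to a class $\mathfrak X$ with the following properties. Every group in $\mathfrak X$ satisfies (N). The class is closed under taking subgroups. It contains every finite group having a normal subgroup in $\mathfrak X$ with solvable factor group.

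\begin{lem}\label{cyc}
If an operator $t$ fixes a central idempotent $e$ of $kG$, then $|X(e)^t|=|Y(e)^t|$.
\end{lem}
\begin{proof}
We may assume that $e=e_B$. Multiplying by a power of $\sigma$ which acts trivially, we may also assume that $t=(\phi,\sigma^j)$ with $j>0$. Let $q=p^j$, let $n>1$ be a multiple of the order of $\phi$, and let $Z=\F_{q^n}^\times$. Let an element $c$ of order $n$ act as $\phi$ on $G$ and as the $q$-th power map on $Z$. The inclusion character $\zeta$ of $Z$ has trivial stabilizer in $\langle c\rangle$, and it is fixed by $c\sigma^j$. Induction identifies the Brauer characters and weights of $B\otimes\zeta$ with those of a block of $(G\times Z)\rtimes\langle c\rangle$. It turns the action of $t$ into that of $\sigma^j$. Apply (N).
\end{proof}

The next proof combines Brauer's lower defect groups with the chain cancellation of Kn\"orr and Robinson \cite{KR}.

\begin{prop}\label{marks}
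Let $U\leqslant(\Out(G)\times\sg)_B$. If $U$ has a normal $p$-subgroup contained in $\Out(G)$ with cyclic quotient, then $|X(B)^U|=|Y(B)^U|$.
\end{prop}
\begin{proof}
By the Frattini argument, $U$ is the image of $P\langle t\rangle$, where $P\leqslant\Aut(G)$ is a $p$-group normalized by the operator $t$. By Lemma \ref{cyc} we may assume that $P\ne1$. Let $\hat G=G\rtimes P$, and let $\cD$ be the set of $p$-subgroups $D$ with $GD=\hat G$.

Let $C=(E_1<\dots<E_n)$ be a chain in $\cD$, where $n\geqslant0$, and put $E_0=1$. Write $H=\N_{\hat G}(C)$, $H_0=H\cap G$ and $e_C=\br_{E_n}(e_B)$. If the class of $C$ is $t$-stable, then $t$ acts on $H$ up to inner automorphisms. Let $\ell(C)$ be the number of irreducible Brauer characters of $H_0$ in $e_C$ fixed by $H$ and $t$. Let $w(C)$ be the number of $t$-fixed classes of weights $(D,\delta)$ of $H$ in $e_C$ with $D\in\cD$.

If $n>0$, then $E_1\unlhd H=H_0E_1$. So restriction identifies $\IBr(H)$ with $\IBr(H_0)$, and all weights of $H$ have $D\in\cD$. Lemma \ref{cyc} gives $\ell(C)=w(C)$.

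For the empty chain, $\ell(\emptyset)=|X(B)^U|$ and $w(\emptyset)=|Y(B)^U|$. To see the latter, let $D\in\cD$, $Q=D\cap G$ and $\bar N=\N_G(Q)/Q$. Then $\N_{\hat G}(D)/D\cong\C_{\bar N}(D)$. The Dade--Glauberman--Nagao correspondence \cite[Chapter V, Theorem 12.1]{NaTs} matches the defect zero characters of this group with the $D$-invariant defect zero characters of $\bar N$ whose covering block in $\bar N\rtimes D/Q$ has defect group $D/Q$. It is given by a Brauer map, so it respects $e_B$ and $t$.

It now suffices to prove
\begin{equation}\label{alt}
\sum_C(-1)^nf(C)=0\qquad\text{for }f\in\{\ell,w\},
\end{equation}
summed over the $t$-stable classes of chains. We claim that $f(C)=\sum_Df(C,D)$, summed over the $t$-stable $H$-classes of subgroups $D\in\cD$ of $H$, where $f(C,D)$ depends only on $D$, $\N_H(D)$, $\br_D(e_C)$ and the action of $t$ on them. This is clear for $w$.

For $\ell$, consider the $k$-valued class functions on the $p$-regular elements of $H_0$. This space has two bases: the reductions of the irreducible Brauer characters, and the characteristic functions of the classes. Let $H$ and $t$ act linearly, by permuting the first basis. They also permute the second, since $\varphi^\sigma(g)=\varphi(g^p)$. The images of $H$ and of the $p$-part of $t$ generate a $p$-group $R$. The Brauer quotient at $R$ has as a basis the $R$-fixed elements of either basis. So $\ell(C)$ is the value at $t_{p'}$ of the Brauer character of the $e_C$-part of this quotient.

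Under $\varphi\mapsto\sum\varphi(g^{-1})g$, projection to the $e_C$-part becomes multiplication by $e_C$. Write $e_CK^+=\sum a_{KK'}K'^+$. On the Brauer quotient, $e_C$ acts by the submatrix indexed by the $R$-fixed classes. These are $H$-classes with defect groups in $\cD$. If $a_{KK'}\ne0$, then a defect group of $K'$ is contained in one of $K$. The submatrix is therefore block triangular, with a diagonal block for each class of $D$. The map $K\mapsto K\cap\C_H(D)$ matches the classes of $H$ and of $\N_H(D)$ with defect group $D$. Applying $\br_D$ identifies the diagonal block with the corresponding matrix for $\N_H(D)$ and $\br_D(e_C)$. Let $\ell(C,D)$ be the Brauer character value of $t_{p'}$ on its image. Classes of $D$ moved by $t$ contribute zero, and the claim follows.

Given $(C,D)$, let $i\geqslant0$ be maximal with $D\not\leqslant E_i$. Delete $E_iD$ from $C$ if it is a term, and insert it otherwise. This involution commutes with $\hat G$ and $t$ and changes the parity of $n$. It preserves $\N_H(D)$ and $\br_D(e_C)=\br_{DE_n}(e_B)$. So the terms $f(C,D)$ cancel in pairs, which proves \eqref{alt}.
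\end{proof}

By Section \ref{s2}, both results also apply to twisted operators.

\section{Criteria at the prime $2$}\label{s7}

From now on $p=2$. Let $G\unlhd A$ and let $B$ be a block of $G$. We now write $\Gamma=A\times\sg$. Recall that two finite sets with a group action are isomorphic if every subgroup has equally many fixed points on them.

\begin{lem}\label{ext}
Let $\theta\in X(B)$ and $\xi\in Y(B)$ have the same stabilizer in $\Gamma$. Let $G\leqslant G_1\leqslant A_\theta$ with $G_1\unlhd\Gamma_\theta$ and $G_1/G$ abelian of odd order. Assume that $A_\theta/G_1$ is the direct product of a $2$-group with $1$, $S_3$ or $S_4$. Suppose that $\theta$ and $\xi$ have $A_\theta$-invariant extensions to $G_1$ which lie in the same block and have the same stabilizer in $\IBr(G_1/G)\rtimes\Gamma_\theta$. Then \eqref{triple} holds.

If $G_1/G$ is central in $A_\theta/G$, then all extensions of $\theta$ and $\xi$ to $G_1$ are $A_\theta$-invariant.
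\end{lem}
\begin{proof}
The group $A_\theta/G_1$ has no non-trivial quotient of odd order. In the central case it acts on the extensions through a homomorphism to $\IBr(G_1/G)$, which proves the last assertion. Its Sylow subgroups of odd order are cyclic, so the given extensions extend uniquely to representations $\Pj$ and $\Pj'$. The linear characters $\mu_a$ and $\mu'_a$ agree on $G_1$, and hence everywhere. This is (T3).

The two scalars in (T2) are multiplicative in $c$ and agree on $\ZZ(kG)$. So they vanish simultaneously. Where they do not vanish, their ratio depends only on $Gx$, and it defines an $A_\theta$-invariant linear character $\rho$ of a normal subgroup $K/G$ of $A_\theta/G$. If $x\in K\cap G_1$, then replacing $c$ by ${\rm Tr}_G^{G_1}(c)\in\ZZ(kG_1)$ multiplies both scalars by the odd number $|G_1:G|$. The extensions lie in the same block, so $\rho(x)=1$. Every element of order $3$ in $A_\theta/G_1$ is conjugate to its inverse, and hence $\rho=1$. This gives (T2). Taking $c\in\C_A(G)$ gives (T1).
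\end{proof}

\begin{prop}\label{crit}
Suppose that $A$ induces $\Aut(G)$, and that $A_B/G$ has a central cyclic subgroup $G_1/G$ of odd order and $2$-power index which acts trivially on $X(B)$. Then $B$ is good.
\end{prop}
\begin{proof}
By Lemma \ref{cyc}, $G_1$ also acts trivially on $Y(B)$. Let $X_1$ and $Y_1$ be the sets of extensions to $G_1$ of the members of $X(B)$ and $Y(B)$. These are the Brauer characters and weight classes in the blocks covering $B$. The group $\Lambda=\IBr(G_1/G)$ acts freely on both.

Let $B_1$ cover $B$, and let $U\leqslant\Lambda\rtimes(\Gamma_B/G_1)$ fix $B_1$. If $U\cap\Lambda\ne1$, then $U$ has no fixed points on $X(B_1)$ or $Y(B_1)$. Otherwise its degree zero part is a $2$-group, and Proposition \ref{marks} applies. So there is a block-preserving $\Lambda\rtimes\Gamma_B$-equivariant bijection $X_1\to Y_1$. Passing to $\Lambda$-orbits gives $\Omega$. Apply Lemmas \ref{ext} and \ref{good}.
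\end{proof}

\begin{lem}\label{transfer}
Let $G\unlhd G_1$, with $G_1/G$ cyclic of odd order and acting trivially on $X(B)$. Let $B_1$ cover $B$, and let $t$ be a twisted operator of $G_1$ fixing $G$ and $B_1$. If each member of $X(B)^t$ has a $t$-fixed extension in $B_1$, then so does each member of $Y(B)^t$.
\end{lem}
\begin{proof}
Let $m$ be the number of $t$-fixed characters of $G_1/G$ which fix $B_1$. A member of $X(B)^t$ or $Y(B)^t$ has either $0$ or $m$ extensions in $B_1$ fixed by $t$. By Lemma \ref{cyc},
$|Y(B_1)^t|=|X(B_1)^t|=m|X(B)^t|=m|Y(B)^t|$.
\end{proof}

\section{Isolated $2$-blocks}\label{s8}

Let $\bG$ have odd characteristic, with $F$ defining an $\F_q$-structure. Let $S=\bG^F/\ZZ(\bG^F)_2$, let $L$ be its simple quotient, and let $A=\Aut(L)$. Let $\tG\leqslant A$ be the group of $F$-fixed points of the adjoint group, and let $\tG^*$ be its dual. Let $F_0$ be the split Frobenius endomorphism over the prime field, and let $C$ be the odd part of the cyclic group that it induces on $\tG$.

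We write $\chi^\circ$ for the restriction of $\chi$ to elements of odd order. Recall that $R_\bT(\vartheta)^\circ=R_\bT(\vartheta_{2'})^\circ$. In a group with connected centre, the characters of a Lusztig series are uniform if the centralizer has only components of type $A$.

\begin{lem}\label{field}
If $x\in\tG^*$ is semisimple and $x^{15}$ is a $2$-element, then $C$ fixes every character in $\cE(\tG,x)$.
\end{lem}
\begin{proof}
The map $F_0$ acts trivially on the Weyl group and as a power map on a reference torus. The group of units modulo the order of $x$ is a $2$-group. So $C$ fixes each Deligne--Lusztig character of the series. If $x$ is central, use the invariance of unipotent characters under field automorphisms. Otherwise the centralizer of $x$ has at most one exceptional component, of type $E_6$ or $E_7$. By Jordan decomposition and \cite[Section 6]{DM}, at most two characters of the series have a given uniform projection. As $|C|$ is odd, it fixes them.
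\end{proof}

\begin{prop}\label{D4}
The principal block $B$ of $L={\rm P}\Omega_8^+(q)$ is good.
\end{prop}
\begin{proof}
We have $\Gamma/L=S_4\times K$, where $K$ is generated by $F_0$ and $\sigma$. Let $V=\tG/L$, and let $\langle\tau,\gamma\rangle\cong S_3$ be the group of graph automorphisms, with $\tau^3=\gamma^2=1$. Put $X=X(B)$ and $Y=Y(B)$.

The set $X/V$ is the set of irreducible Brauer characters of the principal block of $\tG$. Centralizers of non-central $2$-elements in $\tG^*$ have only components of type $A$. So the span of $X/V$ is spanned by the $\chi^\circ$ with $\chi$ unipotent. The unipotent characters are rational and $F_0$-invariant, and their $S_3$-orbits have length $1$ or $3$. Hence the members of $X/V$ are real and $K$-invariant. Moreover their span does not contain the sign representation of $S_3$, so each of them that is fixed by $\tau$ is fixed by $\gamma$. Since $|(Y/V)^t|=\frac14\sum_{v\in V}|Y^{vt}|$, Lemma \ref{cyc} shows that $K$ also acts trivially on $Y/V$.

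A $\tau$-stable $V$-orbit in $X$ or $Y$ has length $1$ or $4$ and contains a unique $\tau$-fixed point. So $K$ fixes such an orbit pointwise, and $X^\tau=X^{S_3}$.

We show that $Y^\tau=Y^{S_3}$. Let $Y_1$ be the set of weight classes of $L\langle\tau\rangle$ over $Y$, let $\lambda$ generate $\IBr(L\langle\tau\rangle/L)$, and let $t=(\gamma\sigma)^3$. The operator $\gamma\sigma$ commutes with $\lambda$ and acts on $Y^\tau$ as $\gamma$. So $t$ fixes all three extensions of each member of $Y^{S_3}$. The members of $Y_1$ not lying over $Y^\tau$ are fixed by $\lambda$. Therefore
\[
|Y_1^t|-|Y_1^{t\lambda}|=3|Y^{S_3}|,
\]
and likewise for $X$. Lemma \ref{cyc} gives $|Y^{S_3}|=|X^{S_3}|=|X^\tau|=|Y^\tau|$.

Thus the unions of the $\tau$-stable $V$-orbits in $X$ and $Y$ consist of copies of $S_4/S_4$ and $S_4/S_3$. They are isomorphic, by Proposition \ref{marks} for $\langle\tau\rangle$ and $A_4$. They contain all fixed points of any subgroup whose projection to $S_4$ has order divisible by $3$. The group $C$ has odd order and acts on each $V$-orbit through $V$, so it acts trivially. After projecting away from $C$, Proposition \ref{marks} covers all other subgroups. Hence $X\cong Y$ as $\Gamma$-sets.

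Each member of $X/V$ has a unique real extension to $\tG C$. It lies in the unique real block covering the principal block of $\tG$, which is the principal block. Each $\theta\in X$ has a unique extension to $LC$ below this real character, and that extension is $\Gamma_\theta$-invariant. Apply Lemma \ref{transfer} to a generator of $\Gamma_\theta$ modulo $A_\theta$. With the last assertion of Lemma \ref{ext}, it shows that the corresponding weight has a $\Gamma_\theta$-invariant extension in the principal block of $LC$. Lemma \ref{ext} completes the proof.
\end{proof}

\begin{prop}\label{E6}
Let $L=E_6^\varepsilon(q)$ with $3\mid q-\varepsilon$, and let $\C^\circ_{\bG^*}(s)$ have type $A_2^3$. Then the blocks in $\cE_2(S,s)$ are good.
\end{prop}
\begin{proof}
The rational form of the centralizer is $A_2^\varepsilon(q^3).3$ or $A_2^\varepsilon(q)^3.3$. We use the classification in \cite[Theorem 1.2 and Section 4]{KM}. In the first case the series consists of three blocks, permuted transitively by the diagonal automorphisms. In the second it is a single block.

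\emph{The case $A_2^\varepsilon(q^3).3$.} In a regular embedding, the characters over $B$ are uniform. So the span of $X(B)$ is spanned by the $\chi^\circ$ for the three characters $\chi\in\Irr(B)\cap\cE(S,s)$. These have distinct degrees, so every automorphism fixing $B$ acts trivially on $X(B)$. Let $\breve S=\{g\in\bG\mid g^{-1}F(g)\in\ZZ(\bG)\}$, and let $E$ be the abelian group induced on $\breve S$ by $F_0$ and the graph automorphism. Then $\breve S\rtimes E$ induces $\Aut(S)$, and $(\breve S\rtimes E)_B/S$ embeds in $E$. The odd part of $E$ is cyclic, so Proposition \ref{crit} applies.

\emph{The case $A_2^\varepsilon(q)^3.3$.} The central character is trivial, so by Theorem \ref{morita} we may regard $B$ as a block of $L$. Here $A/L$ is the direct product of $S_3$ with a cyclic group whose odd part is $C$. Let $z$ generate $\IBr(\tG/L)$ and put $\widetilde\Gamma=\langle z\rangle\rtimes\Gamma$. Lift $s$ to an element of order $3$ in $\tG^*$, again called $s$. Then $\widetilde B=\cE_2(\tG,s)$ is the unique block covering $B$. Put $\widetilde X=X(\widetilde B)$ and $\widetilde Y=Y(\widetilde B)$.

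\emph{Step 1. The set $\widetilde X^z$ has three elements, all fixed by $\widetilde\Gamma$.}

We follow the argument of Geck and Hiss \cite{GH}. Let $x$ be a $2$-element centralizing $s$. Then $x$ lies in the connected centre of the centralizer of $sx$, so it is central in a Levi subgroup containing that centralizer. Each $\chi\in\cE(\tG,sx)$ is thus of the form $\pm R_\bL(\hat x\psi)$ with $\psi\in\cE(\bL^F,s)$, and $\chi^\circ=\pm R_\bL(\psi)^\circ$. The $R_\bT(\vartheta)^\circ$ for distinct classes of pairs in the series of $s$ are non-zero and orthogonal. Hence $\cE(\tG,s)$ is a basic set, and $\mathbb Z\widetilde X\cong\mathbb Z\cE(\tG,s)$ as $\widetilde\Gamma$-lattices.

The set $\cE(\tG,s)$ is labelled by $\Irr(S_3^3)$, and $z$ permutes the three factors cyclically. Its three fixed characters have distinct degrees. Taking Brauer quotients modulo $3$ at $\langle z\rangle$, we find that $\F_3[\widetilde X^z]$ is a trivial module of dimension $3$.

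\emph{Step 2. The same holds for $\widetilde Y^z$.}

By Lemma \ref{cyc}, $|\widetilde Y^z|=3$. So it suffices to find two $\widetilde\Gamma$-fixed weight classes. The pairs $(\bT,\vartheta)$ in the series of $s$ are labelled by the classes of $w\in S_3^3$. Here $F$ acts on the character lattice $\mathsf X$ as $\varepsilon qw$, and $\N_{\tG}(\bT,\vartheta)/\bT^F=\C_{S_3^3}(w)$. We take $w=1$ or a product of three reflections, one from each factor. In both cases the class of $(\bT,\vartheta)$ is $\widetilde\Gamma$-stable.

Let $P$ be the Sylow $2$-subgroup of $\bT^F$. No root $\alpha$ is trivial on $P$. For $w=1$ this holds because $\alpha\notin2\mathsf X$. For $w\neq1$, triviality would give $(\varepsilon qw+1)\alpha\in(q^2-1)\mathsf X\otimes\mathbb Z_2$. Then $w\alpha\equiv\alpha\pmod2$, so $w\alpha=\pm\alpha$. This would make $1\pm\varepsilon q$ divisible by $(q^2-1)_2$, which is false. Hence $\bT$ is the connected centralizer of $P$, and $\N_{\tG}(P)=\N_{\tG}(\bT)$.

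By \cite[Theorem 4.14]{BDR}, the blocks of this normalizer over $\vartheta$ induce to $\widetilde B$. The linear Brauer character $\vartheta$ extends uniquely to its stabilizer. So the weights of $\N_{\tG}(\bT)$ over $\vartheta$ correspond to the weights of $\C_{S_3^3}(w)$. For $w=1$, the unique defect zero character of $S_3^3$ gives a fixed class with subgroup $P$.

For the second class, take $w=1$ if $4\mid q-\varepsilon$ and $w\ne1$ otherwise. A Sylow $2$-subgroup of $\C_{S_3^3}(w)$ is self-normalizing. It gives a unique weight class over $\vartheta$, with subgroup $Q$ such that $|Q:P|=8$. The group $P$ is a product of three factors, each acted on by its own reflection. In the first case each factor is $C_{2^a}^2$ with $a\geqslant2$, and the reflection interchanges two generators. In the second each is cyclic of order at least $8$, and the reflection is a power map with exponent $3$ modulo $4$. Thus $[P,y,y]\ne1$ for all $y\in Q\setminus P$. So $P$ contains every abelian normal subgroup of $Q$, and $\N_{\tG}(Q)\leqslant\N_{\tG}(P)$. We obtain a second fixed class, with non-abelian subgroup.

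\emph{Step 3. Conclusion.}

By Lemmas \ref{field} and \ref{cyc}, $C$ acts trivially on $\widetilde X$ and $\widetilde Y$. A subgroup of $\widetilde\Gamma/\tG C$ either contains $z$ or satisfies the hypothesis of Proposition \ref{marks}. So there is a $\widetilde\Gamma$-equivariant bijection $\widetilde X\to\widetilde Y$.

The graph automorphism acts on the reference torus as $-w_0$. Its composite $\kappa$ with complex conjugation therefore fixes all Deligne--Lusztig characters, and hence all of $\widetilde X$. It inverts $\IBr(C)$. Extend $z$ trivially on $C$; then $\kappa$ commutes with $\widetilde\Gamma$ on the characters of $\tG C$. Each member of $\widetilde X$ has a unique $\kappa$-fixed extension to $\tG C$, which lies in the unique $\kappa$-fixed block $B_1$ covering $\widetilde B$.

The degree zero part of any stabilizer in $\widetilde\Gamma/\tG C$ has no non-trivial quotient of odd order, so it fixes all extensions. By Lemma \ref{transfer}, every member of $\widetilde X\sqcup\widetilde Y$ therefore has an extension in $B_1$ fixed by its stabilizer in $\widetilde\Gamma$.

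A free $z$-orbit on $\widetilde X$ consists of the extensions of a $\tG$-invariant $\theta\in X(B)$. Match $\theta$ with the restriction of the corresponding $z$-orbit on $\widetilde Y$. Since $A_\theta/\tG C$ is a $2$-group, one of the three extensions is $A_\theta$-invariant. Apply Lemma \ref{ext} with $G_1=\tG C$ to the chosen extensions of this character and of its image in $\widetilde Y$.

A $z$-fixed element lies over three members of $X(B)$ or $Y(B)$. These are permuted faithfully by $S_3$ and hence fixed by its centralizer in $\Gamma/L$. Match those having the same stabilizer in $S_3$. The Clifford correspondents of the chosen extensions are extensions to $LC$ invariant under the full stabilizers. They lie in the same block: $B_1$ contains a character restricting irreducibly to $L$, so it covers only one block of $LC$. Apply Lemma \ref{ext} with $G_1=LC$.
\end{proof}

\begin{thm}\label{isolated}
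Every block $B$ of $S$ in a series $\cE_2(\bG^F,s)$ with $s$ isolated is good.
\end{thm}
\begin{proof}
By \cite{Bo}, either $s=1$, or $\bG$ is exceptional and $s$ has order $3$ or $5$. In classical types, $s=1$ gives only the principal block \cite[Theorem 21.14]{CE}. So we may exclude the blocks of Propositions \ref{D4} and \ref{E6}.

Let $G'/L$ be the odd part of $\tG/L$. If $s\ne1$, then $S=L=G'$, and we put $B'=B$. If $s=1$, the idempotent of $\cE_2(\tG,1)$ lies in $kG'$. Its images under $\IBr(G'/L)$ are pairwise orthogonal, and their sum is the unipotent idempotent of $L$. So the map $S\to G'$ induces an isomorphism from $B$ to a block $B'$ of $G'$, compatible with operators. As $B'$ is a $2$-permutation bimodule, Theorem \ref{morita} reduces us to $B'$.

The image of $C$ in $A/G'$ is central, cyclic and of $2$-power index. By Lemma \ref{field}, $C$ fixes the $\tG$-orbit of each member of $X(B')$. It acts on that orbit through the abelian $2$-group $\tG/G'$, and hence trivially. Apply Proposition \ref{crit}.
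\end{proof}

\section{The reduction at the prime $2$}\label{s9}

\begin{proof}[Proof of Theorem \ref{A}]
Let $L$ be a non-abelian simple group involved in $G$, with universal $2'$-covering group $S$. By Theorem \ref{FFZ}, it suffices to show that all blocks of $S$ are good. We use induction on $|L|$.

Let $\mathfrak X$ consist of the finite groups whose perfect residual either is a covering group of $L$, or involves only simple groups which are abelian or are involved in $L$ and smaller than $L$. This class has the closure properties required in Section \ref{s6}. Its members satisfy (N): by hypothesis in the first case, and by induction and Theorem \ref{FFZ} in the second.

Suppose that $\Out(L)$ is a $2$-group. Apply Proposition \ref{crit} to $S\unlhd S\rtimes P$, where $P$ is a Sylow $2$-subgroup of $\Aut(S)$. This covers the alternating and sporadic groups and the Tits group. It also covers the groups of Lie type in odd characteristic whose exceptional multiplier has an odd part, namely ${\rm PSL}_2(9)$, ${\rm PSU}_4(3)$, $\Omega_7(3)$ and $G_2(3)$. Theorem \ref{FFZ} covers the groups of Lie type in characteristic $2$.

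Let $L={}^2G_2(3^{2n+1})$ with $n\geqslant1$. Then $S=L$, and $\Out(L)$ is cyclic of odd order. Each non-principal block has one irreducible Brauer character, and no three irreducible characters of the principal block have the same degree; see \cite{Wa} and \cite[Section 10]{FFZ1}. So $\Aut(L)_B$ acts trivially on $X(B)$ for every $B$, and Proposition \ref{crit} applies.

In all remaining cases, $S=\bG^F/\ZZ(\bG^F)_2$ as in Section \ref{s8}. Its reducible blocks are good by Proposition \ref{jordan}, and its other blocks are good by Theorem \ref{isolated}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
The inductive BNAW conjecture implies the BNAW conjecture, which implies (N). Theorem \ref{A} gives the remaining implication.
\end{proof}

\end{document}
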